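\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sF}{\mathsf F}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\val}{val}

\title{The Drinfeld Integral Form in Type $A_{2n}^{(2)}$:\\
Coefficient Ideals, Flat Locus, and Elementary Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

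\begin{document}
\maketitle

\begin{abstract}
Jiang and Jing determined which cyclotomic polynomials must be inverted before the Drinfeld integral form $D$ of $U_q(A_{2n}^{(2)})$ agrees with Lusztig's form $U$. We study the inclusion $D\subset U$ at the primes where the forms differ. For all $n$, we compute the coefficient ideal of every divided power of an extra-long root vector. We also prove that $D$ is flat at a maximal ideal of $\Z[q,q^{-1}]$ if and only if it equals $U$ there. For $n\ge2$, we give a closed formula for all elementary divisors of $D\cap U^+\subset U^+$ over $\mathbb Q[q,q^{-1}]$.
\end{abstract}

\section*{Introduction}

Each of the two standard presentations of a quantum affine algebra gives a form over $\A=\Z[q,q^{-1}]$. Divided powers of the Chevalley generators give Lusztig's form $U$, and divided powers of the Drinfeld currents give a subalgebra $D\subseteq U$. Integral PBW bases of $U^+$ were constructed in \cite{BCP,A,BN}. Much less is known about $D$ when it differs from $U$.

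For enveloping algebras, Damiani--Paolini \cite{DP} and Paolini \cite{P} showed that the two forms differ only in type $A_{2n}^{(2)}$, and they constructed a basis of the smaller one. Jiang and Jing \cite{JJ} treated the twisted quantum algebras. They proved that $D=U$ outside type $A_{2n}^{(2)}$. In that type, they proved that a localization makes the forms equal exactly when it inverts all $\Phi_{8r}(q)$ for $n\geq2$, and all $\Phi_{4r}(q)$ for $n=1$. We call these polynomials \emph{critical}. Their proof shows that the coefficient ideal $(D:E_0^{(a)})$ contains
\[
\kappa_a=\prod_{h=1}^a(q^{4h}+1)\quad(n\ge2),\qquad
\kappa_a=\prod_{h=1}^a(q^{2h}+1)(q^{4h}+1)\quad(n=1).
\]
It also places this ideal inside certain cyclotomic primes, which determines it for $a=1$.

Their theorem thus gives the support of $U/D$. We determine multiplicities and embedded primes. First, $(D:E_0^{(a)})=(\kappa_a)$ for all $a$ and $n$. Second, every prime in the support of $U/D$ is an associated prime. Hence $D$ is not flat, and has no basis, at any maximal ideal where it differs from $U$. The classical forms differ only at the prime $2$, but this failure occurs in every residue characteristic. Third, no localization of $D$ is a subbialgebra or has a triangular decomposition unless it equals the localization of $U$. Finally, for $n\ge2$ we compute all elementary divisors of $D\cap U^+\subset U^+$ at every critical prime. We do not obtain this last formula for $n=1$.

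The arXiv record of \cite{JJ} also appears with the subtitle \emph{Cyclotomic Localization and Nonflatness}. The text available to us, whose numbering we follow, contains no flatness statement. We claim no priority for the bare fact that $D$ is not flat; our result on this question is the exact flat locus.

The main tool is a bialgebra $H\supset D$, defined after adjoining fourth roots of the critical polynomials. Rescaling generators over a ramified base is familiar from the theory of Hopf orders \cite{La}. Here the exponents come from a grading modulo $2$ or $4$ that refines the parity of \cite{JJ}. The coproduct of $H$ turns congruences modulo a prime into congruences modulo its powers. One further congruence, given by a trace form, holds on $D$ but not on $H$. It accounts for the embedded primes and for the correction term in the formula for elementary divisors.

Section~\ref{sec:conv} states the theorems, and Section~\ref{sec:braid} proves that $D$ is braid stable. Section~\ref{sec:order} constructs $H$ and computes the coefficient ideals. Section~\ref{sec:tri} treats coproducts and triangular decompositions. Section~\ref{sec:trace} proves the trace congruence, which is applied to flatness in Section~\ref{sec:flat} and to elementary divisors in Section~\ref{sec:ed}.

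\section{Conventions, critical primes, and the main theorems}\label{sec:conv}

\subsection{The two integral forms}

We use the numbering of \cite{JJ}. Thus $I=\{0,\dots,n\}$,
\[
(d_0,\dots,d_n)=(4,2,\dots,2,1),\qquad q_i=q^{d_i},\qquad
(\alpha_i\mid\alpha_j)=d_ia_{ij},\qquad a_{01}=-1,
\]
and $\delta=\alpha_0+2\alpha_1+\dots+2\alpha_n$. The root lattice is $Q$. The Weyl conjugates of $\alpha_0$ are the \emph{extra-long} roots.

Let $U\subset U_q(A_{2n}^{(2)})$ be the $\A$-algebra generated by the $E_i^{(a)}$, $F_i^{(a)}$, $K_i^{\pm1}$. We have $U=U^+\otimes U^0\otimes U^-$, and each graded piece $U_\nu$ is a free $\A$-module. The coproduct is given by
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The antipode is $S$, the counit is $\varepsilon$, and $\ad(u)u'=\sum u_{(1)}u'S(u_{(2)})$.

Let $T_i$ be Lusztig's $T''_{i,1}$. On homogeneous elements it agrees up to sign with the operator used in \cite{JJ}. A \emph{braid word} is a product of operators $T_i^{\pm1}$. For $i\neq0$, let $T_{\lambda_i}$ lift the translation $\nu\mapsto\nu-\langle\lambda_i,\nu\rangle\delta$ by the $i$th fundamental coweight. The algebra $D$ is generated over $\A$ by all $K_j^{\pm1}$ and by the divided powers of the currents
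\[
x^+_{i,k}=\pm T_{\lambda_i}^{-k}(E_i),\qquad
x^-_{i,k}=\pm T_{\lambda_i}^{k}(F_i)\qquad(i\ne0,\ k\in\Z).
\]
Put $(D:u)=\{c\in\A\mid cu\in D\}$. We use two facts from \cite{JJ}.
\begin{itemize}
\item[(F1)] $\kappa_aE_0^{(a)}$ and $\kappa_aF_0^{(a)}$ lie in $D$ \cite[Props.~6.1, 7.8]{JJ}.
\item[(F2)] $T_{\lambda_1}(D)=D$, and each $x_{i,k}^\pm$ lies in $U^+K_\mu$ or $U^-K_\mu$ for some $\mu\in Q$ \cite[\S5, Lemma~7.1]{JJ}.
\end{itemize}

Set
\[
\{b\}_i=\prod_{h=1}^b(q_i^h-q_i^{-h}),\qquad
\theta^\pm_{i,b}=(\pm1)^bq_i^{\pm b(b-1)/2}\{b\}_i,\qquad
\Theta_i^{\pm1}=\sum_{b\ge0}\theta^\pm_{i,b}F_i^{(b)}\otimes E_i^{(b)}.
\]
On a tensor product of integrable modules, $T_i=(T_i\otimes T_i)\Theta_i$ \cite[5.3.4]{L}. Since integrable modules separate elements of the algebra, this gives
\begin{equation}\label{eq:twist}
\Delta(T_iu)=(T_i\otimes T_i)(\Theta_i\Delta(u)\Theta_i^{-1}),\qquad
\Delta(T_i^{-1}u)=\Theta_i^{-1}(T_i^{-1}\otimes T_i^{-1})(\Delta u)\,\Theta_i .
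\end{equation}
In each bidegree these are identities between finite sums.

\subsection{Critical primes}

For $\pi=\Phi_m(q)$, let $\ell_i=m/\gcd(m,2d_i)$ be the order of $q_i^2$ modulo $\pi$. Put
\[
r=\ell_0,\qquad \ell=\ell_1,\qquad N=\ell/r,\qquad R=\A_{(\pi)},\qquad \Bbbk=R/\pi R .
\]
The dependence on $\pi$ is usually suppressed, and a subscript $R$ denotes localization. The prime $\pi$ is critical exactly when $N>1$. In that case $N=4$ if $n=1$ and $8\mid m$, and $N=2$ otherwise; in particular $\ell$ is even. Since $v_\pi\{b\}_i=\lfloor b/\ell_i\rfloor$ and $\kappa_a$ is a unit multiple of $\{a\}_0/\{a\}_1$,
\begin{equation}\label{eq:valkappa}
v_\pi(\kappa_a)=\lfloor a/r\rfloor-\lfloor a/\ell\rfloor
=\bigl\lceil(1-1/N)\lfloor a/r\rfloor\bigr\rceil .
\end{equation}

For critical $\pi$, define
\[
L=\bigoplus_i\Z\ell_i\alpha_i,\qquad
\chi:L\to\Z/N,\qquad \chi\Bigl(\sum_i b_i\ell_i\alpha_i\Bigr)=b_0 .
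\]
In exponents we represent $\chi(\nu)$ by an integer in $[0,N-1]$. The lattice $L$ is Weyl stable because $\ell_i\mid\ell_ja_{ij}$. The reflections $s_i$ with $i\neq0$ fix $\chi$. The reflection $s_0$ changes its sign, because $s_0(\ell\alpha_1)=\ell\alpha_1+Nr\alpha_0$.

Let $J\subset U$ be the graded ideal generated by $\pi$ and all $U_\nu$ with $\nu\notin L$. We shall use the following congruences modulo $\pi$ \cite[34.1.2]{L}:
\begin{equation}\label{eq:gauss}
\qbin{c\ell_i}{t}_{q_i}\equiv0\quad(\ell_i\nmid t),\qquad
\qbin{c\ell}{\ell}_{q_1}\equiv c\qquad(c\in\Z).
\end{equation}

\subsection{The main theorems}

\begin{theorem}[Coefficient ideals]\label{thm:A}
For all $n\ge1$, all $a\ge0$, and every braid word $\tau$,
\[
(D:\tau E_0^{(a)})=(D:\tau F_0^{(a)})=\kappa_a\A .
\]
\end{theorem}

\begin{theorem}[Flat locus]\label{thm:B}
Let $n\ge1$. The associated primes of the $\A$-module $U/D$ are exactly the prime ideals that contain a critical polynomial. For a maximal ideal $\fm\subset\A$, the following are equivalent:
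\begin{itemize}
\item[(i)] $D_\fm$ is flat over $\A_\fm$;
\item[(ii)] $D_\fm=U_\fm$;
\item[(iii)] $\fm$ contains no critical polynomial.
\end{itemize}
\end{theorem}

At nonmaximal primes $D$ is flat because it is torsion-free. Condition (iii) says that $\A/\fm$ has odd characteristic and that the order of $q$ in it is not divisible by $8$ (by $4$, if $n=1$).

\begin{theorem}[Coproduct and triangular decomposition]\label{thm:C}
Let $n\geq1$, and let $B\subseteq\mathbb Q(q)$ be a localization of $\A$. The following are equivalent:
\begin{itemize}
\item[(i)] $BD=BU$;
\item[(ii)] $\Delta(BD)$ lies in the image of $BD\otimes BD$;
\item[(iii)] $BD$ is spanned by the products $u^+u^0u^-$ with $u^\ast\in BD\cap BU^\ast$.
\end{itemize}
\end{theorem}

Write $\ch$ for the $Q$-graded rank or dimension. For $r\ge1$, define $Z_d$ and $Z$ by
\[
\sum_{d\ge0}Z_dt^d=\prod_{\beta>0\text{ extra-long}}\frac1{1-t\,\mathbf e^{r\beta}}\
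\prod_{m>0\text{ odd}}\frac1{1-t^2\mathbf e^{2rm\delta}},\qquad Z=\sum_{d\ge0}Z_d .
\]

\begin{theorem}[Elementary divisors]\label{thm:D}
Let $n\ge2$, $r\geq1$, and $\pi=\Phi_{8r}$. For $j\ge0$, let $\mu_j(\nu)$ be the number of elementary divisors of $(D\cap U_\nu^+)_R\subset(U^+_\nu)_R$ that divide $\pi^j$, units included. Then
\[
\sum_\nu\mu_j(\nu)\mathbf e^\nu
=\frac{\ch U^+}{Z}\Bigl(Z_0+Z_1+\dots+Z_{2j}-\delta_{j,1}\sum_{m\ge1}\mathbf e^{4rm\delta}\Bigr).
\]
\end{theorem}

For $n\geq2$, this determines the graded $\mathbb Q[q,q^{-1}]$-module $\mathbb Q\otimes\bigl(U^+/(D\cap U^+)\bigr)$ completely.

\section{Braid stability}\label{sec:braid}

Call $u$ \emph{$i$-finite} if it generates a finite-dimensional module under $\ad E_i$, $\ad F_i$, $\ad K_i^{\pm1}$. Let $t_i$ be Lusztig's operator $T''_{i,1}$ on that module.

\begin{lemma}\label{lem:inner}
For an $i$-finite element $u$,
\[
T_i(u)=\sum_b\theta^+_{i,b}\,t_i\bigl(\ad(F_i^{(b)})u\bigr)\,T_i(E_i^{(b)}),\qquad
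T_i^{-1}(u)=\sum_b\theta^-_{i,b}\bigl(\ad(F_i^{(b)})t_i^{-1}u\bigr)E_i^{(b)} .
\]
\end{lemma}

\begin{proof}
For $v$ in an integrable module, the map $u\otimes v\mapsto uv$ commutes with $E_i,F_i,K_i$. Apply it to $T_i^{\pm1}(u\otimes v)$. The formulas follow from $T_i=(t_i\otimes T_i)\Theta_i$ and $T_i^{\pm1}(uv)=T_i^{\pm1}(u)T_i^{\pm1}(v)$.
\end{proof}

\begin{proposition}\label{prop:braid}
$T_i(D)=D$ for every $i\in I$.
\end{proposition}

\begin{proof}
Let $i\ne0$. The $i$-finite elements form an algebra. It contains $E_iK_i^{-1}$ and $F_i$, and by the Serre relations it contains $E_j$ and $F_jK_j$ for $j\ne i$. By (F2), each divided power of a current therefore becomes $i$-finite after multiplication by some $K_\mu$.

The operators $\ad E_i^{(b)}$ and $\ad F_i^{(b)}$ preserve $D$. On a weight vector, $t_i^{\pm1}$ is an $\A$-linear combination of products of these operators. Lemma~\ref{lem:inner} now gives $T_i^{\pm1}(D)\subseteq D$. The case $i=0$ follows from (F2) and $T_{\lambda_1}=T_0T_1\cdots T_n\cdots T_1$.
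\end{proof}

\section{A ramified order and the coefficient ideals}\label{sec:order}

\subsection{The order $H$}

Let $\tA$ be obtained from $\A$ by adjoining a formal fourth root of each critical $\pi$. It is a free $\A$-module on the monomials $\prod\pi^{e_\pi/4}$ with $0\le e_\pi\le3$. Hence an element divisible by powers of several distinct $\pi$ is divisible by their product, and
\begin{equation}\label{eq:round}
\A\cap\pi^s\tA=\pi^{\lceil s\rceil}\A .
\end{equation}
With products over the critical primes, put
\[
\gamma_b=\prod_\pi\pi^{(1-1/N)\lfloor b/r\rfloor},\qquad
\gamma_b'=\prod_\pi\pi^{(1/N)\lfloor b/r\rfloor}.
\]
Then $\gamma_b\gamma_c\mid\gamma_{b+c}$, $\gamma'_b\gamma'_c\mid\gamma'_{b+c}$, and $\gamma_b\gamma_b'\mid\{b\}_0$.

The parity $|\tau|\in\Z/2$ of a braid word is the number of its letters $T_0^{\pm1}$. Let $H\subset\tA\otimes U$ be the $\tA$-algebra generated by $D$ and the elements
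\[
\gamma_b\,\tau F_0^{(b)},\ \ \gamma'_b\,\tau E_0^{(b)}\quad(\tau\text{ even}),\qquad
\gamma'_b\,\tau F_0^{(b)},\ \ \gamma_b\,\tau E_0^{(b)}\quad(\tau\text{ odd}).
\]
Tensor products of subalgebras will denote their images in $\tA\otimes U\otimes U$. Each tensor
\begin{equation}\label{eq:gens}
(\tau\otimes\tau)\bigl(\{b\}_iF_i^{(b)}\otimes E_i^{(b)}\bigr)\qquad(b\ge1)
\end{equation}
can be written as $t\otimes t'$, where $t,t'\in H$ have degrees $-b\beta$ and $b\beta$ for a real root $\beta$. For $i\neq0$ this follows from Proposition~\ref{prop:braid}, and we put the scalar into $t$. For $i=0$ it follows from $\gamma_b\gamma'_b\mid\{b\}_0$. Let $\mathcal N$ be the ideal of $H\otimes H$ generated by these tensors.

\begin{proposition}\label{prop:H}
$\Delta(H)\subseteq H\otimes H$ and $\Delta(D)\subseteq D\otimes D+\mathcal N$.
\end{proposition}

\begin{proof}
Put $H^0=H$, and define $H^1$ by exchanging $\gamma$ and $\gamma'$. Let $\mathcal N^e\subset H^e\otimes H^e$ be the bigraded ideal generated by \eqref{eq:gens}. A word $\tau$ carries $H^e$ to $H^{e+|\tau|}$ and $\mathcal N^e$ to $\mathcal N^{e+|\tau|}$. Every term of $\Theta_i^{\pm1}$ except $1\otimes1$ lies in both ideals. By \eqref{eq:twist} and induction on the length of $\tau$,
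\[
\Delta u\in H^e\otimes H^e\quad\Longrightarrow\quad
\Delta(\tau u)\in(\tau\otimes\tau)\Delta u+\mathcal N^{e+|\tau|}.
\]
Apply this with $e=|\tau|$. For $u=E_i^{(b)}$ or $F_i^{(b)}$ with $i\ne0$, it gives the second assertion on the generators of $D$. For the rescaled $E_0^{(b)}$ and $F_0^{(b)}$, the hypothesis holds because $\gamma_c\gamma_{b-c}\mid\gamma_b$ and $\gamma'_c\gamma'_{b-c}\mid\gamma'_b$. This gives the first assertion on the remaining generators of $H$.
\end{proof}

A \emph{functional} is an $\A$-linear map $U\to\A$, extended by scalars when needed. We write $\eta*\eta'=(\eta\otimes\eta')\Delta$. Call $\eta$ \emph{$\pi$-Frobenius} if $\eta(J)\subseteq\pi\A$.

\begin{lemma}\label{lem:basic}
If $\eta$ is $\pi$-Frobenius and $\nu\in L$, then $\eta(H_\nu)\subseteq\pi^{\chi(\nu)/N}\tA$.
\end{lemma}

\begin{proof}
Consider a monomial of degree $\nu$ in the generators of $D$ and $H$. If a factor has degree outside $L$, the monomial lies in $\tA J$.

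Otherwise, consider a factor of degree $\nu'\in L$. Its scalar coefficient contains $\pi$ with an exponent $s\geq0$ such that $Ns\equiv\chi(\nu')\pmod N$. For a divided power of a current, $\nu'$ is Weyl conjugate to a multiple of some $\alpha_i$ with $i\ne0$, so $\chi(\nu')=0$. For the other generators the congruence follows from the definition of $\gamma,\gamma'$ and the action of the Weyl group on $\chi$. Adding the exponents proves the lemma.
\end{proof}

\subsection{Extremal matrix coefficients}

Let $v$ generate the integrable highest weight module of weight $a\Lambda_0$. Define a functional $\xi_a$, supported in degree $-a\alpha_0$, by
\[
uv=\xi_a(u)F_0^{(a)}v\qquad(u\in U_{-a\alpha_0}).
\]
For highest weight vectors $v,v'$ of weights $a\Lambda_0,b\Lambda_0$, one has $F_0^{(a+b)}(v\otimes v')=F_0^{(a)}v\otimes F_0^{(b)}v'$, and this vector spans its weight space. Hence $\xi_{a+b}=\xi_a*\xi_b$.

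The next proof follows \cite[\S35.3]{L} and needs no restriction on $r$.

\begin{lemma}\label{lem:simple}
Suppose $r\mid a$. The simple quotient of $\Bbbk\otimes Uv$ has all its weights in $a\Lambda_0+L$. In particular it is killed by $J$, and $\xi_a$ is $\pi$-Frobenius.
\end{lemma}

\begin{proof}
Suppose there is a weight outside $a\Lambda_0+L$, and take a maximal one. Its weight space is spanned by vectors $F_i^{(c)}v'$, where $v'$ has weight $\mu\in a\Lambda_0+L$ and $\ell_i\nmid c$. For $b\geq1$, maximality gives $E_j^{(b)}F_i^{(c)}v'=0$ unless $j=i$ and $b\equiv c\pmod{\ell_i}$. In that case
\[
E_i^{(b)}F_i^{(c)}v'=\sum_t\qbin{b-c+\langle h_i,\mu\rangle}{t}_{q_i}F_i^{(c-t)}E_i^{(b-t)}v' .
\]
If $\ell_i\mid t$, then $E_i^{(b-t)}v'=0$ by maximality. If $\ell_i\nmid t$, the coefficient vanishes by \eqref{eq:gauss}. So $F_i^{(c)}v'$ is singular and hence zero, a contradiction.

Finally, $F_0^{(a)}v$ survives in the simple quotient because $E_0^{(a)}F_0^{(a)}v=v$. So $\xi_a$ reduces to a matrix coefficient of that quotient.
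\end{proof}

\begin{proposition}\label{prop:xi}
We have $\xi_a(H)\subseteq\gamma_a\tA$. If $\pi$ is critical, $r\mid a$, and $t\in H_\nu$ with $\nu\notin L$, then $\xi_a(HtH)\subseteq\pi^{1/4}\gamma_a\tA$.
\end{proposition}

\begin{proof}
Fix $\pi$ and put $c=\lfloor a/r\rfloor$, so that $\xi_a=\xi_r^{*c}*\xi_{a-cr}$. By Lemmas~\ref{lem:basic} and~\ref{lem:simple}, $\xi_r(H)\subseteq\pi^{1-1/N}\tA$. The first assertion follows from $\Delta(H)\subseteq H\otimes H$.

For the second, each homogeneous term of the $c$-fold coproduct of $t$ has a factor of degree outside $L$. The corresponding copy of $\xi_r$ contributes $\pi$ in place of $\pi^{1-1/N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $cF_0^{(a)}\in D$, then $c=\xi_a(cF_0^{(a)})\in\A\cap\gamma_a\tA$. This ideal is $\kappa_a\A$ by \eqref{eq:valkappa} and \eqref{eq:round}. Together with (F1), we get $(D:F_0^{(a)})=\kappa_a\A$. The remaining cases follow from Proposition~\ref{prop:braid} and $T_0(E_0)=-F_0K_0$.
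\end{proof}

\section{The square of $T_0$ and triangular decomposition}\label{sec:tri}

Fix a critical prime $\pi$, and put
\[
e=E_0^{(r)},\quad f=F_0^{(r)},\quad X=E_1^{(\ell)},\quad Y=F_1^{(\ell)},\quad
\sF=(q_0-q_0^{-1})F_0,\quad u_b=\ad(E_0^{(b)})X .
\]
Note that $\sF^b=\{b\}_0F_0^{(b)}$.

\begin{lemma}\label{lem:square}
\begin{itemize}
\item[(a)] There are units $c_b\in\A^\times$ such that $T_0^2(X)=\sum_{b=0}^\ell c_bu_bK_0^b\sF^b$. This element and $u_\ell$ lie in $D$.
\item[(b)] $u_r\equiv eX-Xe\pmod J$.
\item[(c)] In a weight module killed by $J$, the commutator $[X,Y]$ acts as $\langle h_1,\mu\rangle/\ell$ on each weight space with $\ell\mid\langle h_1,\mu\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
For the adjoint action at the node $0$, the element $X$ is a lowest weight vector of weight $-\ell$. Hence $\ad(F_0^{(b)})u_\ell=u_{\ell-b}$, and $t_0u_b$ is a unit multiple of $u_{\ell-b}$ \cite[5.2.2]{L}. Lemma~\ref{lem:inner} shows that $T_0(X)$ is a unit multiple of $u_\ell$. Applying the same lemma to $u_\ell$ gives the formula in (a). Membership in $D$ follows from Proposition~\ref{prop:braid}.

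We have $u_r=\sum_j(-1)^jq_0^{j(r-1-\ell)}E_0^{(r-j)}XE_0^{(j)}$. The terms with $0<j<r$ lie in $J$. Modulo $\pi$, one has $q_0^r=\pm1$, with the minus sign if $r$ is even. Since $\ell$ is even, the coefficient for $j=r$ is $-1$. This proves (b).

Part (c) follows from the commutation formula for divided powers and \eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Clearly (i) implies (ii) and (iii). If (i) fails, then by (F1) some critical $\pi$ is not invertible in $B$. Thus $B\subseteq R$, and it suffices to disprove (ii) and (iii) over $R$.

We have $\xi_r(D_R)\subseteq\pi R$. Condition (ii) would give $\xi_\ell(D_R)=\xi_r^{*N}(D_R)\subseteq\pi^NR$. But $\xi_\ell(\kappa_\ell F_0^{(\ell)})=\kappa_\ell$ has valuation $N-1$.

For (iii), let $v$ have highest weight $r\Lambda_0$. Define a functional $\eta$, supported in degree $r\alpha_0+\ell\alpha_1$, by $uYfv=\eta(u)v$. It is $\pi$-Frobenius by Lemma~\ref{lem:simple}, so $\eta(D_R)\subseteq\pi R$ by Lemma~\ref{lem:basic}. Since $eYfv=Yv=0$ and $Xfv=0$, Lemma~\ref{lem:square} gives $\eta(u_r)\equiv-ra_{10}/\ell\not\equiv0$.

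Under (iii), the functional $\eta\otimes\varepsilon\otimes\xi_r$ on $U^+\otimes U^0\otimes U^-$ would map $D_R$ into $\pi^2R$. Its value on $T_0^2(X)$ is $c_r\{r\}_0\eta(u_r)$, which has valuation one.
\end{proof}

\section{Quantum Frobenius and the trace congruence}\label{sec:trace}

\subsection{A module of level zero}

Fix a critical prime $\pi$. Let $\dot U^\bullet$ be the modified form over $\Bbbk$ for the scaled datum. Its simple roots are $\ell_i\alpha_i$, its Cartan matrix is $(\ell_ja_{ij}/\ell_i)$, and its generators are denoted by $e_i,f_i$. Its parameters $q_i^{\ell_i^2}$ are $\pm1$. Hence it is presented by the Chevalley--Serre relations and its Weyl modules are simple \cite[\S33.2]{L}.

\begin{lemma}\label{lem:frob}
Every weight module of $\dot U^\bullet$ becomes a $U$-module on letting $E_i^{(b)},F_i^{(b)}$ act as $e_i^{(b/\ell_i)},f_i^{(b/\ell_i)}$ if $\ell_i\mid b$, and as zero otherwise. The kernel of the corresponding map $\Fr:\Bbbk\otimes U^+\to U^{\bullet+}$ is the ideal generated by the $E_i$ with $\ell_i>1$.
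\end{lemma}

\begin{proof}
Let $\overline V{}^+$ be the quotient of $\Bbbk\otimes U^+$ by that ideal, and define $\overline V{}^-$ likewise. The algebra $\overline V{}^+$ is generated by the $E_i^{(\ell_i)}$. They satisfy the scaled Serre relations, by the higher Serre relations \cite[7.1.5]{L} and \cite[34.1.2]{L}.

For $r\ge2$, the first assertion is Lusztig's theorem \cite[35.1.9]{L}, whose hypotheses are verified in \cite[\S9]{JJ}. The second then follows from the preceding paragraph.

For $r=1$, \cite[Thm.~10.3, Prop.~A.5]{JJ} gives a quotient algebra $\mathcal Q\cong\bigoplus_\lambda\overline V{}^-\otimes1_\lambda\otimes\overline V{}^+$ of the modified form, with $\lambda$ running through the scaled weight lattice. The scaled commutator relations hold in $\mathcal Q$ by \cite[23.1.3, 34.1.2]{L}. So there is a surjection $\dot U^\bullet\to\mathcal Q$. A homogeneous element of least height in the kernel of $U^{\bullet+}\to\overline V{}^+$ commutes with every $f_j$, because the commutators give kernel elements of smaller height. It therefore kills every Weyl module. As these modules are simple, it is zero. The negative half is treated in the same way, so $\dot U^\bullet\cong\mathcal Q$.
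\end{proof}

For $\pi=\Phi_{8r}$, the scaled datum has type $A_{2n}^{(2)}$ with short node $0$. For $n=1$ and $\pi=\Phi_{4r}$ with $r$ odd, it has type $A_1^{(1)}$. Take the vector representation in the first case and the three-dimensional evaluation module in the second. Its affinization $\widehat M$ has weights in $L$ and is a $U$-module by Lemma~\ref{lem:frob}. Let $M$ be obtained by setting the loop variable equal to $1$.

The module $M$ has a basis $v_0,v_{\pm1},\dots,v_{\pm n}$. Modulo $\Z\delta$, the weight of $v_0$ is $0$ and that of $v_{\pm i}$ is $\pm2r(\alpha_i+\dots+\alpha_n)$. The matrices $\rho(u)$, $u\in U$, have entries in $\A/\pi$. The operators $e,f$ act on the span of $v_1,v_0,v_{-1}$ as in the three-dimensional module, and they kill the other basis vectors. Thus
\begin{equation}\label{eq:rho}
\rho(J)=0,\qquad\rho(K_0)=1,\qquad\tr\rho(ef)=\pm4,\qquad\rho\circ S^2=\rho .
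\end{equation}
The last identity holds because $q_i^{2\ell_i}\equiv1$.

\subsection{The trace functional}

For each $\nu\in L$, lift $\rho|_{U_\nu}$ to an $\A$-linear map into matrices over $\A$. Choose the lifts so that entries which vanish for weight reasons remain zero. For $j\in\Z/N$, let $\rho_j$ be this lift on the $U_\nu$ with $\chi(\nu)=j$, and zero in all other degrees. The entries of $\rho_j$ and $\rho_j\circ S$ are $\pi$-Frobenius. Define
\[
\phi(u)=\sum_{j\ne0}\sum\tr\bigl(\rho_j(Su_{(1)})\,\rho_{-j}(u_{(2)})\bigr).
\]

\begin{proposition}\label{prop:phi}
\begin{itemize}
\item[(a)] $\phi(H)\subseteq\pi\tA$. There is a constant $C$ such that $\phi(HtH)\subseteq\pi^{5/4}\tA$ whenever $t\in H_\nu$ and either $\nu\notin L$ or $(\nu\mid\nu)>C$.
\item[(b)] $\phi(D)\subseteq\pi^2\A$.
\item[(c)] $(\eta*\phi)(D)\subseteq\pi^2\A$ for every functional $\eta$.
\item[(d)] Modulo $\pi$, the value $\phi(u)$ depends only on the action of $u$ on $\widehat M^*\otimes\widehat M$, where $\widehat M^*$ is the graded dual. Moreover $\phi(ef)\not\equiv0$.
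\end{itemize}
\end{proposition}

\begin{proof}
(a) By Proposition~\ref{prop:H} and Lemma~\ref{lem:basic}, the two factors in each term of $\phi$ are divisible by $\pi^{j/N}$ and $\pi^{1-j/N}$ on $H$. Under either condition on $\nu$, with $C$ large, each bihomogeneous term of $\Delta t$ has a factor whose degree forces it to kill $M$. On $HtH$, one of the two factors is then divisible by $\pi$ and the other by $\pi^{1/4}$.

(b) Put $\Pi_{b,c}(u)=\sum\rho_b(Su_{(1)})\otimes\rho_c(u_{(2)})$, and give the first tensor factor the opposite multiplication. Let $u,u'\in D$ and $j\neq0$. The lifts are multiplicative modulo $\pi$, and $\rho_{\pm j}$, $\rho_{\pm j}\circ S$ are divisible by $\pi^{1/4}$ on $H$. Hence
\[
\Pi_{j,-j}(uu')\equiv\sum_{b,c}\Pi_{b,c}(u)\,\Pi_{j-b,-j-c}(u')\pmod{\pi^{5/4}}.
\]
All entries here lie in $\A$. By \eqref{eq:round}, the congruence holds modulo $\pi^2$, and $\Pi_{b,c}$ is divisible by $\pi$ on $D$ whenever $(b,c)\ne(0,0)$. Therefore
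\[
\Pi_{j,-j}(uu')\equiv\Pi_{0,0}(u)\Pi_{j,-j}(u')+\Pi_{j,-j}(u)\Pi_{0,0}(u')\pmod{\pi^2},
\]
and on $D$ the map $\Pi_{0,0}$ reduces modulo $\pi$ to $(\rho S\otimes\rho)\Delta$. The antipode axioms and \eqref{eq:rho} give
\[
\sum\rho(Su_{(1)})\rho(u_{(2)})=\varepsilon(u),\qquad
\sum\rho(u'_{(2)})\rho(Su'_{(1)})=\varepsilon(u').
\]
Applying $A\otimes A'\mapsto\tr(AA')$ and summing over $j\neq0$, we obtain
\[
\phi(uu')\equiv\varepsilon(u)\phi(u')+\phi(u)\varepsilon(u')\pmod{\pi^2}.
\]
It remains to check the generators of $D$. Clearly $\phi(K_\mu)=0$. A positive divided power of a current has degree outside $\Z\delta$, and $\phi$ vanishes in such degrees by the choice of lifts.

(c) By (b) and Proposition~\ref{prop:H}, it suffices to show that $(\eta\otimes\phi)(\mathcal N)\subseteq\pi^{5/4}\tA$. Let $t\otimes t'$ be a generator \eqref{eq:gens}. If $\ell_i\mid b$, then $t$ is divisible by $\pi^{1/4}$ in $\tA\otimes U$. If $\ell_i\nmid b$, then $\deg t'\notin L$. In both cases (a) applies.

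(d) If $u$ kills the bigraded module $\widehat M^*\otimes\widehat M$, then so does each bihomogeneous component of $\Delta u$. This gives the first assertion. On that module $e$ and $f$ act as primitive elements, and $\rho(Se)=-\rho(e)$, $\rho(Sf)=-\rho(f)$. Thus $\phi(ef)\equiv-2\tr\rho(ef)=\mp8$.
\end{proof}

\section{Embedded primes and the flat locus}\label{sec:flat}

We construct an element that violates the trace congruence but enters $D_R$ after multiplication by $\kappa_aF_0^{(a)}$. We then show that the denominators needed for this grow $p$-adically with $a$.

\begin{lemma}\label{lem:witness}
For each critical $\pi$ there is $u\in U$ with $\phi(u)\notin\pi\A$ such that
\[
\pi u\,\kappa_aF_0^{(a)}\in D_R\qquad\text{for all }a\in\ell\Z\text{ with }a\ge\ell^2 .
\]
\end{lemma}

\begin{proof}
By (F1), $E_0^{(b)},F_0^{(b)}\in D_R$ for $b<r$. So the terms with $b<r$ in Lemma~\ref{lem:square}(a) lie in $D_R$, and
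\[
y\sF^r\in D_R,\qquad\text{where }y=\sum_{b\ge r}c_bu_bK_0^b\sF^{b-r}\equiv c_r[e,X]K_0^r\pmod J .
\]
Put $u=\pi^{-1}[y,Y]\sF^r\in U$. On $\widehat M^*\otimes\widehat M$ it acts as a nonzero multiple of
\[
[[e,X],Y]f=[e,[X,Y]]f=-(ra_{10}/\ell)\,ef,
\]
by Lemma~\ref{lem:square}(c). Hence $\phi(u)\notin\pi\A$ by Proposition~\ref{prop:phi}(d).

Put $g=\sF^\ell/\pi$. By \eqref{eq:valkappa}, $g^k$ is an $R^\times$-multiple of $\kappa_{k\ell}F_0^{(k\ell)}$. In particular $g\in D_R$. Since $Y$ and $y\sF^r$ also lie in $D_R$, it suffices to prove
\begin{equation}\label{eq:ore}
Y\sF^rg^\ell\in\sF^rD_R .
\end{equation}

Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $\sF$. The higher Serre relation \cite[7.1.5]{L} reads
\[
\prod_{t=0}^\ell(\mathsf R-q_0^{\ell-2t}\mathsf L)\,Y=0 .
\]
In $R[x]/\prod_t(x-q_0^{\ell-2t})$, consider the subalgebra $A'=R[x^r]$. We have $\prod_t(x^r-q_0^{r(\ell-2t)})=0$ and $q_0^{r(\ell-2t)}\equiv1\pmod\pi$. So $x^r$ is unipotent in $A'/\pi A'$. As $\Bbbk$ has characteristic zero, $x^r$ is there a polynomial in $x^\ell=(x^r)^N$. Nakayama's lemma gives $A'=R[x^\ell]$.

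The element $x^\ell$ satisfies a monic equation of degree $\ell+1$. Hence $x^{r+\ell^2}=\sum_{i=0}^\ell b_ix^{i\ell}$ for some $b_i\in R$. Homogenizing this identity with $x=\mathsf R/\mathsf L$ and applying it to $Y$ gives
\[
Y\sF^rg^\ell=\sF^r\sum_{i=0}^\ell b_i\,g^{\ell-i}Yg^i,
\]
which proves \eqref{eq:ore}.
\end{proof}

\begin{proposition}\label{prop:ass}
Every maximal ideal $\fm$ that contains a critical polynomial is an associated prime of $U/D$.
\end{proposition}

\begin{proof}
Let $\pi=\Phi_m\in\fm$ be critical, and let $p$ be the residue characteristic. The cyclotomic polynomials in $\fm$ are the $\Phi_{m_0p^i}$, $i\geq0$, where $m_0$ is the order of $q$ modulo $\fm$. In particular $\pi_j=\Phi_{mp^j}$ is critical and lies in $\fm$.

Embed $\A/\pi$ in $\overline{\Z}_p$ so as to induce $\fm$, and extend the resulting map from $\A$ to $\tA$. Let $\val$ be the pullback of the valuation with $\val(p)=1$. It is infinite on $\pi^{1/4}$ and finite on $\A\setminus\pi\A$. For $j\geq1$ we have $\val(\pi_j)=1$. Indeed, $(q^{mp^j}-1)/(q^{mp^{j-1}}-1)\equiv p\pmod\pi$, and $\pi_j$ is the only irreducible factor of this quotient in $\fm$.

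Take $\phi$, $C$ and $u$ for the prime $\pi$. Write $\Delta u=\sum u'\otimes u''$, with each $u''$ a monomial in the $K_i^{\pm1}$ and in divided powers $E_i^{(b)},F_i^{(b)}$ with $b\geq1$. Enlarge $C$ so that it bounds all these $b$. Choose $j_0\geq0$ such that $r(\pi_j)>C$ for $j>j_0$. For large $h$, put
\[
a=mp^{j_0+h},\qquad P=\prod_{j_0<j\le j_0+h}\pi_j,\qquad\Psi=\phi*\xi_a .
\]

\emph{Step 1: the values of $\Psi$ on $D$.} We claim that
\begin{equation}\label{eq:PsiD}
\Psi(D)\subseteq\pi\gamma_a\bigl(\pi^{1/4}\tA+P^{1/4}\tA\bigr).
\end{equation}
Use $\Delta(D)\subseteq D\otimes D+\mathcal N$ together with Propositions~\ref{prop:xi} and~\ref{prop:phi}. On $D\otimes D$ the values of $\phi\otimes\xi_a$ are divisible by $\pi^2\gamma_a$. Now consider $HtH\otimes Ht'H$, where $t\otimes t'$ is as in \eqref{eq:gens}. If $b>C$, the values are divisible by $\pi^{5/4}\gamma_a$. If $b\le C$, then $\deg t'\notin L(\pi_j)$ for every $\pi_j\mid P$, so the values are divisible by $\pi P^{1/4}\gamma_a$.

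\emph{Step 2: a congruence.} We claim that
\begin{equation}\label{eq:Psiu}
\Psi(uF_0^{(a)})\equiv\phi(u)\pmod P .
\end{equation}
Let $\pi_j\mid P$. Since $\xi_a$ is $\pi_j$-Frobenius, only the terms with $u''=K_\mu$ contribute modulo $\pi_j$. For degree reasons, only the term $1\otimes F_0^{(a)}$ of $\Delta F_0^{(a)}$ then contributes. Finally, $\xi_a(K_\mu F_0^{(a)})$ is a power of $q^a$, and $q^a\equiv1\pmod{\pi_j}$. Since $\sum u'\varepsilon(u'')=u$, the claim follows.

\emph{Step 3: a coefficient ideal of height two.} By (F1), $U/D$ is a torsion module. Choose $c_0\in\A\setminus\pi\A$ and $s\geq0$, independently of $h$, with $\pi^sc_0u\in D$. Put
\[
z=c_0\pi u\,\kappa_aF_0^{(a)} .
\]
The ideal $(D:z)$ contains $\pi^s$. By Lemma~\ref{lem:witness}, it also contains an element prime to $\pi$. So it lies in no prime of height at most one.

Let $c\in(D:z)$. Apply \eqref{eq:PsiD} to $cz$ and cancel $\pi\gamma_a$. For $h>\val\phi(u)$, equation \eqref{eq:Psiu} then gives
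\[
\val(c)+\val(c_0)+\val(\kappa_a/\gamma_a)+\val\phi(u)\ge h/4 .
\]
We check that $\val(\kappa_a/\gamma_a)\le3$. By \eqref{eq:valkappa}, each critical $\Phi_{m'}$ occurs in $\kappa_a/\gamma_a$ with exponent less than $1$. The exponent is $0$ if $m'\mid a$ or $m'>8a$. Among the primes in $\fm$, this leaves at most $\Phi_{ap},\Phi_{ap^2},\Phi_{ap^3}$.

For large $h$ we conclude that $\val(c)>0$ for all $c\in(D:z)$. Thus $\fm$ contains $(D:z)$ and is minimal over it. So $\fm$ is an associated prime of $\A/(D:z)\subseteq U/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A prime that contains no critical polynomial lies outside the support of $U/D$, by (F1). Each critical $(\pi)$ is associated by Theorem~\ref{thm:A}, and the maximal ideals containing it are associated by Proposition~\ref{prop:ass}. This proves the first assertion and the implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i).

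Suppose (iii) fails. Write $\fm=(p,w)$ and choose $z\in U$ with $(D:z)=\fm$. If $D_\fm$ were flat, then $w$ would be a nonzerodivisor on $D_\fm/pD_\fm$. The relation $w(pz)=p(wz)$ would give $pz\in pD_\fm$. Then $z\in D_\fm$, a contradiction.
\end{proof}

\begin{corollary}
For every nonzero $c\in\A$, the module $D[c^{-1}]$ is not flat over $\A[c^{-1}]$.
\end{corollary}

\begin{proof}
Choose a critical $\pi$ that does not divide $c$. Some maximal ideal contains $\pi$ but not $c$.
\end{proof}

\section{Elementary divisors when $n\ge2$}\label{sec:ed}

Let $n\ge2$ and $\pi=\Phi_{8r}$, so that $N=2$ and $(\ell_i)=(r,2r,\dots,2r,4r)$. Put $\mathbf f=\Bbbk\otimes U^+$. Let $D_j\subseteq\mathbf f$ be the image of $\{u\in U_R^+\mid\pi^ju\in D_R\}$. Then
\[
\ch D_j=\sum_\nu\mu_j(\nu)\mathbf e^\nu,\qquad D_iD_j\subseteq D_{i+j}.
\]
Inequalities between characters are coefficientwise.

\subsection{Reduction to an enveloping algebra}

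For $\nu,\nu'\in L$ we have $8r\mid(\nu\mid\nu')$. So $K_\nu$ acts trivially on $M$ for $\nu\in L$, and the scaled Serre relations are the classical ones. Thus $U^{\bullet+}$ is the enveloping algebra $\mathcal U$ of the positive part $\fn$ of the affine Lie algebra with Cartan matrix $(a_{ji})$. Let $\underline\Delta$ be the twisted coproduct of $\mathbf f$, obtained from $\Delta$ by deleting the factors $K_\nu$. The map $\Fr:\mathbf f\to\mathcal U$ respects coproducts, as one checks on generators.

Let $\fu\subseteq D_0$ be the subalgebra generated by the $E_i$ with $\ell_i>1$, together with $T_0(E_1)=E_0E_1+E_1E_0$ if $r=1$. Such Frobenius kernels at small roots of unity were studied by Lentner \cite{Le}. Put $G_j=\Fr(D_j)$. Let $G_j'\supseteq G_j$ be the span of the $(\eta\otimes\Fr)\underline\Delta(D_j)$, where $\eta$ runs through the homogeneous linear forms on $\mathbf f$.

\begin{lemma}\label{lem:reduce}
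We have $\ch\mathbf f=\ch\fu\,\ch\mathcal U$ and
$\ch\fu\,\ch G_j\le\ch D_j\le\ch\fu\,\ch G_j'$.
\end{lemma}

\begin{proof}
Let $\fu_+$ be the augmentation ideal, and let $a$ be a generator of $\fu$. We check that $\ad(E_i^{(b)})a\in\fu_+$ for $b\le\ell_i$. This is clear for $b<\ell_i$. For $a=E_i$ the result is a multiple of $E_i^{b+1}$. In the other cases with $b=\ell_i$ it is zero by the Serre relations, except that $\ad(E_0)E_1=T_0(E_1)$ when $r=1$. For the generator $T_0(E_1)$ we use that it equals both $\ad(E_0)E_1$ and $\ad(E_1)E_0$. Hence $\fu_+\mathbf f$ is a two-sided ideal, and it equals $\ker\Fr$ by Lemma~\ref{lem:frob}.

We now use the argument of Milnor and Moore \cite{MM}. Homogeneous lifts $\tilde c$ of a homogeneous basis of $\mathcal U$ generate $\mathbf f$ as a left $\fu$-module. The generators of $\fu$ are primitive and are killed by $\Fr$. For $a\in\fu$ it follows that
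\[
(1\otimes\Fr)\underline\Delta(a\tilde c)=a\otimes c+\text{terms whose second factor has smaller height}.
\]
So the $\tilde c$ form a $\fu$-basis. Filtering by the height of $c$, we also see that the associated graded space of $D_j$ embeds in $\fu\otimes G_j'$. For the lower bound, extend a basis of $G_j$ and choose its lifts in $D_j$.
\end{proof}

We use the loop realization of $\fn$ on $\widehat M$ \cite[Ch.~8]{K}, with loop variable $s$ of degree $2r\delta$. Let $V$ be the span of $v_{\pm1},\dots,v_{\pm n}$, with a symplectic form $\omega$ pairing $v_i$ with $v_{-i}$. The loop algebra is the special unitary algebra, for the involution $s\mapsto-s$, of the orthogonal sum of a unit form on the line of $v_0$ and the form $s\,\omega(a(s),b(-s))$ on $V[s^{\pm1}]$.

Write $\mathfrak{sl}(V)=\mathfrak{sp}\oplus\mathfrak s$, where $\mathfrak s$ consists of the self-adjoint elements, and put $\mathfrak p=\mathfrak{sp}[s^2]\oplus s\,\mathfrak s[s^2]$. The block decomposition gives $\fn=\fn_0\oplus\fn_1\oplus\fz$, with the following properties.
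\begin{itemize}
\item $\fn_0$ consists of the elements of $\mathfrak p$ whose constant term lies in the positive nilradical. It is the positive part of type $A_{2n-1}^{(2)}$, generated by $e_1,\dots,e_n$ and $[e_0,[e_0,e_1]]$. It kills $v_0$.
\item $\fn_1$ is the part of $\fn$ on which $\chi=1$. Its degrees are the $r\beta$ with $\beta>0$ extra-long. As an $\fn_0$-module it is $V[s]$, and $e_0$ corresponds to the lowest weight vector $v_{-1}$.
\item $\fz$ commutes with $\fn_0$. It has a basis of elements $z_m$ of degree $2rm\delta$, for $m>0$ odd, and $z_mv_0\neq0$.
\item Let $a=v_is^c$ and $b=v_{i'}s^{c'}$ lie in $\fn_1$. Then $[a,b]$ has a nonzero $\fz$-component exactly when $i'=-i$ and $c+c'$ is even. Also $\tr\rho(a)\rho(b)\ne0$ exactly when $i'=-i$ and $c+c'$ is odd.
\end{itemize}
In particular $\ch\mathcal U=Z\ch U(\fn_0)$. Put
\[
\Xi_j=\ch U(\fn_0)\Bigl(Z_0+\dots+Z_{2j}-\delta_{j,1}\sum_{m\ge1}\mathbf e^{4rm\delta}\Bigr).
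\]
We shall prove that $\ch G_j'\le\Xi_j\le\ch G_j$.

\subsection{The upper bound}

For $\beta>0$ extra-long, let $a_\beta$ be the restriction to $U_{r\beta}$ of the entry of $\rho_1$ that leads from $v_0$ to the basis vector of that weight. For $m>0$ odd, let $\psi_m$ be the restriction to $U_{2rm\delta}$ of the $(v_0,v_0)$-entry of $\rho_0$. Then
\begin{equation}\label{eq:coords}
a_\beta(H)\subseteq\pi^{1/2}\tA,\qquad\psi_m(H)\subseteq\pi\tA .
\end{equation}
The first inclusion is Lemma~\ref{lem:basic}. For the second, the proof of that lemma leaves only monomials in generators of $D$ whose degrees lie in $L$. Such a monomial contains a positive divided power of a current. These divided powers kill $v_0$, because they have $\chi=0$ while the weights of $\widehat M$ outside $\Z\delta$ have $\chi=1$.

The graded dual $\mathcal O$ of $\mathcal U$ is a polynomial ring. The reductions of the $a_\beta$ and $\psi_m$ restrict to a basis of the graded dual of $\fn/\fn_0$. Hence $\mathcal O=\mathcal O_0[a_\beta,\psi_m]$ for a graded polynomial subring $\mathcal O_0$ with character $\ch U(\fn_0)$. Give $a_\beta$ \emph{order} $1$ and $\psi_m$ order $2$. Let $\mathfrak a_j$ be the ideal generated by the monomials of order greater than $2j$.

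\begin{lemma}\label{lem:upper}
The ideal $\mathfrak a_j$ annihilates $G'_j$, and $\ch G_j'\le\Xi_j$.
\end{lemma}

\begin{proof}
Let $u\in U^+_R$ satisfy $\pi^ju\in D_R$. Let $\sigma$ be a convolution monomial in the $a_\beta,\psi_m$ of order greater than $2j$. By \eqref{eq:coords} and Proposition~\ref{prop:H}, $(\eta*\sigma)(u)\in\pi R$ for every functional $\eta$. Up to a scalar, every homogeneous linear form on $\mathbf f$ lifts to a functional with $\eta(u'K_\nu)=\eta(u')$. Factors from $\mathcal O$ can be absorbed into $\eta$. Hence $\mathfrak a_j$ annihilates $G_j'$, which gives the bound for $j\ne1$.

For $j=1$, Proposition~\ref{prop:phi}(c) shows in the same way that $\mathcal O\phi_m$ annihilates $G_1'$, where $\phi_m\in\mathcal O$ is the component of $\phi$ of degree $4rm\delta$. This component is a sum of products of two elements with $\chi=1$. So modulo $\mathfrak a_1$ it is a quadratic form in the $a_\beta$ with coefficients in $\mathcal O_0$. Its part with constant coefficients is nonzero, because $\phi(ab)=-2\tr\rho(a)\rho(b)$ for $a,b\in\fn_1$. These parts have distinct degrees. The $\phi_m$, $m\ge1$, are therefore $\mathcal O_0$-linearly independent in the free $\mathcal O_0$-module $\mathcal O/\mathfrak a_1$. This gives the bound for $j=1$.
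\end{proof}

\subsection{The lower bound}

We have $G_iG_j\subseteq G_{i+j}$. Since $u_\ell\in D$ and $\Fr(u_\ell)$ is a nonzero multiple of $[e_0,[e_0,e_1]]$, we have $\fn_0\subseteq G_0$. By (F1), $e_0$ and $e_0^2$ lie in $G_1$. So $G_1$ contains the $\fn_0$-modules that they generate. The first is $\fn_1$. The second is the symmetrization of a submodule $\mathcal I\subseteq S^2(\fn_1)$.

\begin{lemma}\label{lem:quadrics}
$\mathcal I$ contains every homogeneous element of $S^2(\fn_1)$ on which the trace form vanishes.
\end{lemma}

\begin{proof}
Since $v_{-1}^2$ is a lowest weight vector, $\mathcal I$ is a $\mathfrak p$-module. Write
\[
S^2(V[s])=(S^2V\otimes\mathrm{Sym})\oplus(\Lambda^2V\otimes\mathrm{Alt}),
\]
where $\mathrm{Sym}$ and $\mathrm{Alt}$ are the symmetric and alternating polynomials in $s_1,s_2$. As $n\ge2$, diagonal elements of $\mathfrak p$ act on $v_{-1}^2\otimes\mathrm{Sym}$ by all the power sums. Hence $S^2V\otimes\mathrm{Sym}\subseteq\mathcal I$.

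For $A\in\mathfrak s$, the element $sA$ acts as $s_1A\otimes1+1\otimes s_2A$. Applying it to $S^2V\otimes\mathrm{Sym}$ gives $\Lambda_0^2V\otimes\mathrm{Alt}\subseteq\mathcal I$, where $\Lambda_0^2V=\ker\omega$ is a simple $\mathfrak{sp}$-module. Applying it to $\Lambda_0^2V\otimes\mathrm{Alt}$ gives elements whose contractions with $\omega$ fill $(s_1+s_2)\mathrm{Alt}$. So $\mathcal I$ contains every tensor whose contraction vanishes at $s_2=-s_1$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:z}
$\fz\subseteq G_1$.
\end{lemma}

\begin{proof}
We use the integral PBW basis of Beck and Nakajima \cite[\S3]{BN}. Over $R$, it shows that $U_R^+$ is spanned by products $u^>p\,u^<$. Here $u^>$ and $u^<$ are monomials in divided powers of real root vectors with positive and negative finite part, respectively. The factor $p$ lies in the algebra $U^{\mathrm{im}}$ generated by
\[
p_{i,m}=E_{i,m\delta}/[m]_{q_i}\quad(1\le i<n),\qquad p_{n,m}=E_{n,m\delta}/[2m]_q .
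\]
The imaginary root vectors $E_{i,m\delta}$ are fixed by the $T_{\lambda_j}$. They are polynomials over $\mathbb Q[q^{\pm1}]$ in the elements $E_{k\delta-\alpha_i}E_i-q_i^{-2}E_iE_{k\delta-\alpha_i}$ of $D$. Thus $\pi p_{i,m}\in D_R$ and $\Fr(p_{i,m})\in G_1$.

Let $\mathfrak h=(\mathfrak h\cap\fn_0)\oplus\fz$ be the imaginary part of $\fn$. We claim that $\Fr(U^{\mathrm{im}})=U(\mathfrak h)$. Let $\mathcal P(u)$ be the set of degrees of the first factors in $\Delta u$. By \eqref{eq:twist}, $\mathcal P(u)\subseteq s_i\mathcal P(T_iu)-\mathbb N\alpha_i$. Induction along a reduced word gives $w\mathcal P(u)\subseteq\mathcal P(T_wu)+Q_+$. Take $u\in U^{\mathrm{im}}$, and let $w$ be a high power of the translation by $\lambda_j$. We find $\langle\lambda_j,\nu\rangle\le0$ for all $\nu\in\mathcal P(u)$ and all $j$.

Since $\mathcal U$ is cocommutative, all factors in the coproduct of $\Fr(u)$ then have degree in $\Z\delta$. By the PBW theorem, $\Fr(u)\in U(\mathfrak h)$. Now write $\fn=\fn^>\oplus\mathfrak h\oplus\fn^<$ according to the sign of the finite part. For weight reasons, $\Fr(u^>pu^<)\in\fn^>\mathcal U+\mathcal U\fn^<$ unless $u^>=u^<=1$. As $\Fr$ is surjective, the claim follows.

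So the elements $\Fr(p_{i,m})\in G_1$ generate the polynomial ring $U(\mathfrak h)$. On $U(\mathfrak h)$, the $\psi_m$ generate the same ideal as the linear coordinates dual to the $z_m$. By Lemma~\ref{lem:upper}, each $\Fr(p_{i,m})$ therefore has degree at most one in $\fz$. For odd $m$, one of them thus has the form
\[
cz_m+\text{an element of }U(\fn_0)\Bigl(\Bbbk+\sum_{m'<m}\Bbbk z_{m'}\Bigr),\qquad c\ne0 .
\]
Induction on $m$ gives $z_m\in G_1$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\ch G_j\ge\Xi_j$ for all $j\geq0$.
\end{lemma}

\begin{proof}
For $j\le1$ this follows from the PBW theorem and the last two lemmas.

For $j\geq2$, filter $\mathcal U$ by giving $\fn_0,\fn_1,\fz$ the orders $0,1,2$. We must show that $G_j$ contains all elements of order at most $2j$. The associated graded algebra is $U(\fn_0)\ltimes\mathcal H$. Here $\mathcal H=\bigoplus_d\mathcal H_d$ is the enveloping algebra of $\fn_1\oplus\fz$ with $\fz$ central, and it is generated by $\fn_1$. Put $\mathcal I'=\mathcal I+\fz\subseteq\mathcal H_2$. Elements of $\fn_1$ and $\mathcal I'$ have representatives in $G_1$. Call two basis vectors $v_is^c$ and $v_{i'}s^{c'}$ \emph{opposite} if $i'=-i$. A product of two nonopposite basis vectors lies in $\mathcal I'$.

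Among three basis vectors, two are nonopposite. Hence $\mathcal H_3=\fn_1\mathcal I'$, and so $\mathcal H_d=\mathcal H_{d-2}\mathcal I'$ for $d\ge3$.

We next show that $\mathcal H_4=\mathcal I'^2$. For odd $m,m'$, put
\[
a=v_1,\qquad b=v_2s^{m-1},\qquad c=v_{-2},\qquad d=v_{-1}s^{m'} .
\]
Then $[ab,cd]\in\mathcal I'^2$ is a nonzero multiple of $z_m\,ad$. The products $ad$ span $\mathcal H_2/\mathcal I'$, so $\fz\mathcal H_2\subseteq\mathcal I'^2$. We may therefore reorder factors freely. Four basis vectors split into two nonopposite pairs unless their indices are $i,i,i,-i$. In that case the pair $(i,i)$ lies in $\mathcal I'$. Modulo $\mathcal I'$, the pair $(i,-i)$ may be replaced by a multiple of a pair $(i',-i')$ with $i'\ne\pm i$. The new product splits, which proves the claim.

Thus $\mathcal H_{2k}=\mathcal I'^k$ for $k\ge2$, and $\mathcal H_{2k-1}=\fn_1\mathcal I'^{k-1}$ for $k\geq1$. Both have representatives in $G_k$. Finally, $\mathcal H_2=\fn_1^2$ has representatives in $G_2$. Induction on the order completes the proof.
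\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Lemmas~\ref{lem:reduce}, \ref{lem:upper} and~\ref{lem:lower} give $\ch D_j=\Xi_j\ch\fu$. The formula follows because $\ch\fu\,\ch U(\fn_0)=\ch U^+/Z$.
\end{proof}

\end{document}
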